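\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[sort]{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\clo}{cl}

\title{Covering by common independent sets in paving and split matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edmonds' covering theorem tells us when the ground set of a matroid is the union of $k$ independent sets. For common independent sets of two matroids the same question is intractable. Aharoni and Berger conjectured that the answer is nevertheless almost determined: the optimum exceeds the larger of the two covering numbers by at most one, and equals it when the two numbers differ.

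We prove the conjecture when one matroid is paving and the other is arbitrary. In fact, no extra set is needed in this case unless both covering numbers are two. This gives a min-max formula for packing $k\geq 3$ common bases of a paving matroid and an arbitrary matroid, a problem that needs exponentially many oracle calls for $k=2$. We also prove that one extra set suffices when one matroid is a connected split matroid and the other is arbitrary, and when both are split matroids.
\end{abstract}

\section{Introduction}

Many decomposition problems ask for a partition into sets that are independent in two matroids at once. Let $M$ and $N$ be loopless matroids on a finite set $S$. The \textbf{covering number} $\beta(M)$ is the least number of independent sets of $M$ whose union is $S$, and $M$ is \textbf{$k$-coverable} if $\beta(M)\leq k$. Likewise, $\beta(M\cap N)$ is the least number of \textbf{common independent sets} whose union is $S$. Clearly $\beta(M\cap N)\geq\max\{\beta(M),\beta(N)\}$.

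For two partition matroids, equality holds by K\H{o}nig's edge-coloring theorem. Rota's basis conjecture predicts equality when $M$ has rank $r$ and $N$ is the partition matroid whose classes are $r$ disjoint bases of $M$. Equality can fail, however. If $M$ is the graphic matroid of $K_4$ and the classes of $N$ are the three perfect matchings, then $\beta(M)=\beta(N)=2$ and $\beta(M\cap N)=3$. How large can the gap be? For which matroids does it vanish? The following conjecture is due to Aharoni and Berger~\cite{ab}; the formulation is that of~\cite{abz,bs-relax}.

\begin{conj}[Aharoni and Berger]\label{conj:ab}
Let $M$ and $N$ be loopless matroids on the same ground set, and let $k=\max\{\beta(M),\beta(N)\}$.
\begin{enumerate}[label={(\alph*)}]\itemsep0em
\item If $\beta(M)\neq\beta(N)$, then $\beta(M\cap N)=k$.\label{it:neq}
\item If $\beta(M)=\beta(N)$, then $\beta(M\cap N)\leq k+1$.\label{it:eq}
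\end{enumerate}
\end{conj}

\paragraph{Previous work.}

For general matroids, Aharoni and Berger~\cite{ab} proved $\beta(M\cap N)\leq 2k$ by topological methods, and Berger and Guo~\cite{bg} refined the bound to $\beta(M)+\beta(N)$. Aharoni, Berger and Ziv~\cite{abz} settled the case $k=2$. Montgomery and Sauermann~\cite{ms} obtained the bound $(1+o(1))k$ in the setting of Rota's conjecture. Arndt, Moseley, Pruhs, Swamy and Zlatin~\cite{ampsz} proved $\beta(M\cap N)\leq k+O(k^{4/5}\log^{1/5}|S|)$ whenever $k$ is at least a large constant times $\log|S|$. B\'erczi and Schwarcz~\cite{bs-complexity} showed that computing $\beta(M\cap N)$ takes exponentially many independence queries.

Exact results usually restrict both matroids. Davies and McDiarmid~\cite{dm} proved $\beta(M\cap N)=k$ for two strongly base orderable matroids, and this was extended to strongly base reorderable matroids in~\cite{bs-relax}. Kotlar and Ziv~\cite{kz} proved it when no element is spanned by $k+1$ disjoint sets in either matroid, and Takazawa and Yokoi~\cite{ty} allowed either matroid to be laminar instead. Geelen and Humphries~\cite{gh} verified Rota's conjecture for paving matroids. B\'erczi, Schwarcz and Yamaguchi~\cite{bsy} reduced paving matroids to partition matroids, which gives the bound $\lceil rk/(r-1)\rceil$ for two paving matroids of rank $r\geq 2$. A result in which one matroid is unrestricted is the equitability theorem of Akrami, Liu, Raj and V\'egh~\cite{alrv}: it gives a partition into $k$ common bases if both matroids partition into $k$ bases and one of them is the direct sum of two uniform matroids.

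\paragraph{Split matroids.}

Joswig and Schr\"oter~\cite{js} introduced split matroids, a class containing all paving and all partition matroids. B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi~\cite{bksyy} described the connected ones by upper bounds on the edges of a hypergraph, and called matroids with such a description elementary split.

Our starting point is the idea behind the work of B\'erczi and Schwarcz~\cite{bs-split} on the exchange distance of basis pairs. In an elementary split matroid of rank $r$, an $r$-element set that meets one hyperedge bound with equality satisfies all the others. They used this to certify exchanges inside one split matroid. We use it for sets supplied by a second matroid: to turn a basis of $N$ into a basis of $M$, it is enough to control a single intersection size.

\paragraph{Our results.}

Our main result is that $\beta(M\cap N)\leq k$ whenever $M$ is paving, $N$ is arbitrary, both are $k$-coverable and $k\geq 3$ (Theorem~\ref{thm:paving}). Hence both parts of Conjecture~\ref{conj:ab} hold as soon as one matroid is paving. For rank at least three, Rota's conjecture for paving matroids is the special case in which $N$ is a partition matroid whose classes are bases of $M$. We also obtain a min-max formula and a polynomial-time test for the existence of $k\geq 3$ disjoint common bases of a paving matroid and an arbitrary matroid.

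Beyond paving matroids, we prove $\beta(M\cap N)\leq\max\{\beta(M),\beta(N)\}+1$ when $M$ is elementary split and $N$ is arbitrary (Theorem~\ref{thm:one}), and when both matroids are split (Theorem~\ref{thm:two}). This settles part~\ref{it:eq} of the conjecture for these pairs, and the example of $K_4$ attains the bound. We do not prove part~\ref{it:neq} for them; there our bound is one above the conjectured value.

\medskip

Section~\ref{sec:pre} collects the tools we quote. Section~\ref{sec:one} treats one elementary split matroid, Section~\ref{sec:paving} removes the extra set in the paving case, and Section~\ref{sec:two} deals with two split matroids.

\section{Preliminaries}
\label{sec:pre}

Our terminology follows Oxley~\cite{oxley}. We write $X-Y$ for set difference, $X+y$ and $X-y$ for adding and removing one element, and $r_M$ for the rank function of $M$. A set is identified with its characteristic vector, and $x(Z)\coloneqq\sum_{z\in Z}x_z$ for $x\in\mathbb{R}^S$. A set $Z$ is $k$-coverable in $M$ if the restriction $M|Z$ is. By Edmonds' theorem~\cite{edmonds}, this holds if and only if $|Y|\leq k\,r_M(Y)$ for all $Y\subseteq Z$.

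A matroid of rank $r$ is \textbf{paving} if it has no circuit with fewer than $r$ elements. Let $|S|\geq r$, and let $\cH$ be a family of subsets of $S$, called \textbf{hyperedges}, with non-negative integer bounds $r_H$. Suppose that $|S-H|+r_H\geq r$ for each $H\in\cH$, and that
\begin{equation}\label{eq:h}
|H\cap H'|\leq r_H+r_{H'}-r\quad\text{for distinct $H,H'\in\cH$.}
\end{equation}
By~\cite{bksyy}, the sets $X$ with $|X|\leq r$ and $|X\cap H|\leq r_H$ for all $H\in\cH$ are the independent sets of a rank-$r$ matroid, in which the rank of $Y$ is the minimum of $r$, $|Y|$ and the numbers $|Y-H|+r_H$. Such a matroid is called \textbf{elementary split}. Every paving matroid, and in particular every uniform matroid, is elementary split. The rank formula and Edmonds' theorem show that for $j\geq 1$,
\begin{equation}\label{eq:cover}
Z\text{ is $j$-coverable}\iff |Z|\leq jr\text{ and }|Z\cap H|\leq jr_H\text{ for all }H\in\cH.
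\end{equation}
About general \textbf{split matroids} we need only the following, which combines~\cite[Propositions 15 and 44]{js} with~\cite[Theorem 11]{bksyy}.

\begin{prop}\label{prop:split}
Minors of split matroids are split, and connected split matroids are elementary split. Every split matroid is the direct sum of one elementary split matroid and some uniform matroids.
\end{prop}

We use a standard normalization, see for example~\cite{bs-relax}. Let $M$ be $k$-coverable on $S\neq\emptyset$, and let $r'\coloneqq\lceil|S|/k\rceil$. The \textbf{$k$-padding} of $M$ arises by adding $kr'-|S|$ coloops and then truncating to rank $r'$. By Edmonds' theorem its ground set partitions into $k$ bases, and its independent subsets of $S$ are independent in $M$. Since $r'\leq r_M(S)$, the padding of a paving matroid is paving. For the same reason, the padding of an elementary split matroid is elementary split, with the same hyperedges and bounds and with $r'$ in place of $r$.

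Let $A$ and $B$ be disjoint bases of $N$. We call $a\in A$ and $b\in B$ \textbf{partners} if $A-a+b$ and $B-b+a$ are bases of $N$. By the symmetric exchange property~\cite{brualdi}, every element of $A\cup B$ has a partner. We also need the exchange theorem that underlies equitability~\cite[Theorem 1.4]{alrv}.

\begin{prop}[Akrami, Liu, Raj and V\'egh]\label{prop:alrv}
Let $A$ and $B$ be disjoint bases of a matroid, and let $H$ be a set with $|B\cap H|<|A\cap H|$. Then there are $t\in B-H$ and $X\subseteq A\cup B$ with $t\in X\subseteq H+t$ such that $A\triangle X$ and $B\triangle X$ are bases.
\end{prop}

\begin{cor}\label{cor:ivt}
In the same setting, let $\ell$ be an integer with $|B\cap H|\leq\ell\leq|A\cap H|$. Then $A\cup B$ can be partitioned into two bases, one of which has exactly $\ell$ elements in $H$.
\end{cor}
\begin{proof}
Put $p\coloneqq|B\cap H|$ and $q\coloneqq|A\cap H|$. The basis $B\triangle X$ has one element fewer than $B$ outside $H$, so it has one more in $H$. Repeating the step, this basis takes every value from $p$ to $\lceil(p+q)/2\rceil$, while its complement in $A\cup B$ takes every value from $q$ down to $\lfloor(p+q)/2\rfloor$.
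\end{proof}

Two more results are needed in Section~\ref{sec:two} only. For a laminar family $\cL$ on $S$ and $x\in[0,1]^S$, let
\[
Q(\cL,x)\coloneqq\bigl\{y\in[0,1]^S:\ \lfloor x(L)\rfloor\leq y(L)\leq\lceil x(L)\rceil\text{ for all }L\in\cL\bigr\}.
\]
The incidence matrix of the union of two laminar families is totally unimodular, see~\cite[Chapter 41]{schrijver}. This gives the first statement below. The second is from~\cite{abz}.

\begin{prop}[Edmonds]\label{prop:tu}
For laminar families $\cL,\cL'$ and $x,x'\in[0,1]^S$, every vertex of $Q(\cL,x)\cap Q(\cL',x')$ is integral.
\end{prop}

\begin{prop}[Aharoni, Berger and Ziv]\label{prop:abz}
If $M$ and $N$ are $2$-coverable, then $\beta(M\cap N)\leq 3$.
\end{prop}

\section{Covering with one elementary split matroid}
\label{sec:one}

In this section $M$ is elementary split and $N$ is arbitrary. We start from a partition into bases of $N$ and repair the parts that are dependent in $M$. A part that exceeds a hyperedge bound is brought down exactly to that bound by an exchange with another part. The other part may become dependent, but we show that at most one dependent part survives, and that it can be cut into two independent sets.

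The \textbf{excess} of a set $X$ on a hyperedge $H$ is $e_H(X)\coloneqq|X\cap H|-r_H$. We say that $X$ is \textbf{$H$-tight} if $e_H(X)=0$, and that it \textbf{violates} $H$ if $e_H(X)>0$. The next lemma is the tight-set lemma of~\cite{bs-split}, together with the computation behind it.

\begin{lem}[B\'erczi and Schwarcz]\label{lem:tight}
Let $M$ be an elementary split matroid of rank $r$, and let $|X|=r$. For distinct hyperedges $H$ and $H'$,
\[
e_H(X)+e_{H'}(X)=|X\cap H\cap H'|-|X-(H\cup H')|-(r_H+r_{H'}-r)\leq 0.
\]
In particular, if $X$ is $H$-tight for some $H$, then $X$ is a basis.
\end{lem}
\begin{proof}
The equality follows from $|X\cap H|+|X\cap H'|=r-|X-(H\cup H')|+|X\cap H\cap H'|$, and the inequality from \eqref{eq:h}.
\end{proof}

\begin{lem}\label{lem:onebad}
Let $M$ be an elementary split matroid and $N$ a matroid on $S$, and assume that $S$ partitions into $k$ bases in each of them. Then $S$ has a partition into $k$ bases of $N$ such that $k-1$ of them are bases of $M$ and the remaining one is $2$-coverable in $M$.
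\end{lem}
\begin{proof}
Both matroids have rank $r=|S|/k$. Call a part of a partition into bases of $N$ \textbf{bad} if it is not a basis of $M$, that is, if it violates a hyperedge. Call the partition \textbf{optimal} if it has the least possible number $q$ of bad parts. We may assume $q\geq 1$.

\begin{cl}\label{cl:same}
In an optimal partition, only one hyperedge is violated.
\end{cl}
\begin{proof}
Suppose that parts $A$ and $B$ violate distinct hyperedges $H$ and $H'$, respectively. Lemma~\ref{lem:tight} gives $e_H(B)<0<e_H(A)$, so $A\neq B$. By Corollary~\ref{cor:ivt}, we can repartition $A\cup B$ into two bases of $N$, one of which is $H$-tight. This one is not bad, so the number of bad parts drops, a contradiction.
\end{proof}

Fix a hyperedge $H$ that is violated in some optimal partition. Among the optimal partitions in which $H$ is violated, choose one that minimizes the sum of $e_H$ over the bad parts. Let $A$ be a bad part. The sum of $e_H$ over all parts is $|H|-kr_H\leq 0$, so some part $B$ has $e_H(B)<0$. By Claim~\ref{cl:same}, $B$ is not bad.

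Use Corollary~\ref{cor:ivt} to replace $A$ and $B$ by bases $A'$ and $B'$ of $N$ such that $A'$ is $H$-tight. As $A'$ is not bad, $B'$ must be bad, and the new partition is optimal. Since $e_H(B')=e_H(A)+e_H(B)<e_H(A)$, our choice of partition shows that $B'$ does not violate $H$. So $B'$ violates a hyperedge $H'\neq H$. Any other bad part would still violate $H$, hence $q=1$ by Claim~\ref{cl:same}.

By \eqref{eq:h} we have $r_H+r_{H'}\geq r$. Thus in one of the two partitions, the unique bad part violates only a hyperedge whose bound is at least $r/2$. That part has $r$ elements, so it is $2$-coverable by \eqref{eq:cover}.
\end{proof}

\begin{thm}\label{thm:one}
Let $M$ be an elementary split matroid and $N$ an arbitrary matroid on the same ground set. If both are $k$-coverable, then $\beta(M\cap N)\leq k+1$.
\end{thm}
\begin{proof}
Pass to the $k$-paddings, using the same new elements for both matroids, and apply Lemma~\ref{lem:onebad}. Cut the exceptional part into two independent sets of $M$. These are independent in $N$ as well. Deleting the new elements gives the required cover.
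\end{proof}

\section{Exact covering with one paving matroid}
\label{sec:paving}

We now show that for paving $M$ and $k\geq 3$, the last bad part can be repaired too. Suppose that it cannot. Then every symmetric exchange that repairs it spoils the other part involved, and so reveals a hyperplane of $M$. As in~\cite{bs-split}, we study how these obstacles fit together. With two parts they can form a consistent pattern, as they do in $K_4$. With a third part they cannot.

\begin{thm}\label{thm:paving}
Let $M$ be a paving matroid and $N$ an arbitrary matroid on the same ground set. If both are $k$-coverable and $k\geq 3$, then $\beta(M\cap N)\leq k$.
\end{thm}
\begin{proof}
After padding, both matroids have rank $r$ and $|S|=kr$. Suppose that $S$ has no partition into common bases. Then $r\geq 2$, as $M$ and $N$ are loopless. Throughout the proof, closures and hyperplanes refer to $M$, and partners refer to $N$. For a basis $B$ of $M$ and $b\in B$, put
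\[
K(B,b)\coloneqq\clo(B-b)-B.
\]
We use two properties of paving matroids.
\begin{enumerate}[label={(P\arabic*)}]\itemsep0em
\item Any $r-1$ elements of a hyperplane span it. Hence an $r$-element set with exactly $r-1$ elements in some hyperplane is a basis of $M$.\label{p1}
\item For a basis $B$ of $M$, the $r$ sets $K(B,b)$ are pairwise disjoint.\label{p2}
\end{enumerate}
The first holds because all sets of size $r-1$ are independent; it is the paving case of Lemma~\ref{lem:tight}. For the second, if $a\in K(B,b)\cap K(B,b')$ with $b\neq b'$, then $B-b-b'+a$ spans both $\clo(B-b)$ and $\clo(B-b')$, although these hyperplanes are distinct.

By Lemma~\ref{lem:onebad}, there is a partition into bases of $N$ in which exactly one part $A_0$ is not a basis of $M$. The hyperplane $\clo(A_0)$ has at most $k(r-1)$ elements. So at least $k$ elements lie outside it, and one of the other $k-1$ parts, say $B_0$, contains two of them. Let $C_0$ be a third part and let $T\coloneqq A_0\cup B_0\cup C_0$. The other parts are common bases, so $T$ has no partition into three common bases.

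A \textbf{configuration} is an ordered partition $(A,B,C)$ of $T$ into bases of $N$ such that $B$ and $C$ are bases of $M$. Then $A$ is dependent in $M$, so $\clo(A)$ is a hyperplane. Note that $(A,C,B)$ is a configuration as well. We call $(A,B,C)$ \textbf{clean} if $\clo(A)\cap B=\emptyset$.

\begin{cl}\label{cl:move}
Let $(A,B,C)$ be a configuration, and let $a\in A$ and $b\in B-\clo(A)$ be partners. Then $a\in K(B,b)$, and $(B-b+a,\,A-a+b,\,C)$ is a configuration whose first member spans $\clo(B-b)$.
\end{cl}
\begin{proof}
By \ref{p1}, $A-a+b$ is a basis of $M$. Hence $B-b+a$ is not, that is, $a\in\clo(B-b)$.
\end{proof}

\begin{cl}\label{cl:clean}
There is a clean configuration.
\end{cl}
\begin{proof}
Choose a configuration $(A,B,C)$ maximizing $m\coloneqq|B-\clo(A)|$. The configuration $(A_0,B_0,C_0)$ shows that $m\geq 2$. By \ref{p2}, some $b\in B-\clo(A)$ satisfies $|A\cap K(B,b)|\leq r/m$. Let $a\in A$ be a partner of $b$. Comparing with the configuration given by Claim~\ref{cl:move}, we get
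\[
m\geq|(A-a+b)-\clo(B-b)|=r+1-|A\cap K(B,b)|\geq r+1-r/m.
\]
Thus $(m-1)(m-r)\geq 0$, and so $m=r$.
\end{proof}

Let $(A,B,C)$ be any clean configuration. By Claim~\ref{cl:move}, $A$ meets each of the $r$ disjoint sets $K(B,b)$, so it meets each exactly once. We may therefore write $A=\{a_1,\dots,a_r\}$ and $B=\{b_1,\dots,b_r\}$, where $a_i$ and $b_i$ are partners and $A\cap K(B,b_i)=\{a_i\}$. For $1\leq i\leq r$, put
\[
A_i\coloneqq A-a_i+b_i,\qquad B_i\coloneqq B-b_i+a_i.
\]
We call the configurations $(B_i,A_i,C)$ the \textbf{neighbors} of $(A,B,C)$. They are clean, because $\clo(B_i)=\clo(B-b_i)$ meets $A+b_i$ only in $a_i$. By \ref{p2},
\begin{equation}\label{eq:traces}
\text{the sets }\clo(B_i)\cap C=K(B,b_i)\cap C\quad(1\leq i\leq r)\text{ are pairwise disjoint.}
\end{equation}
The hyperplanes $\clo(A)$ and $\clo(B_1)$ both contain $a_1$, and only the second contains $b_2$. For $r=2$ this contradicts \ref{p1}, hence $r\geq 3$.

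Next we examine how the first two members of a configuration meet the sets $K(C,c)$.

\begin{cl}\label{cl:third}
Let $(A,B,C)$ be a configuration and let $c\in C$.
\begin{enumerate}[label={(\alph*)}]\itemsep0em
\item If $c\notin\clo(A)$, then $A$ meets $K(C,c)$.\label{it:meet}
\item If $\clo(A)\cap C=\{c\}$, then $A$ does not meet $K(C,c)$.\label{it:miss}
\end{enumerate}
\end{cl}
\begin{proof}
For \ref{it:meet}, apply Claim~\ref{cl:move} to $(A,C,B)$, the element $c$, and a partner of $c$ in $A$.

For \ref{it:miss}, suppose that $a\in A\cap K(C,c)$. By \ref{it:meet}, $A$ also meets $K(C,c')$ for all $c'\in C-c$, so $A\cap K(C,c)=\{a\}$. If some $c'\in C-c$ were a partner of $a$, then Claim~\ref{cl:move} would give $a\in K(C,c')$, contrary to \ref{p2}. Hence $c$ is a partner of $a$, and $A'\coloneqq A-a+c$ and $C'\coloneqq C-c+a$ are bases of $N$. They satisfy
\[
A'\subseteq\clo(A),\qquad C'\subseteq\clo(C-c),\qquad A'\cap\clo(C-c)=\emptyset.
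\]
Take $d\in C-c$, and let $f\in A'$ be a partner of $d$ for the pair $A',C'$. The set $A'-f+d$ has exactly $r-1$ elements in $\clo(A)$, and $C'-d+f$ has exactly $r-1$ elements in $\clo(C-c)$. By \ref{p1}, these two sets and $B$ partition $T$ into common bases, a contradiction.
\end{proof}

\begin{cl}\label{cl:transversal}
If $(A,B,C)$ is clean, then $B$ has exactly one element in $K(C,c)$ for each $c\in C$.
\end{cl}
\begin{proof}
By \ref{p2}, it suffices to show that $B$ meets each of these sets. Suppose that $B\cap K(C,c)=\emptyset$. By \eqref{eq:traces}, we have $c\notin\clo(B_i)$ for at least $r-1$ indices $i$. For each of them, Claim~\ref{cl:third}\ref{it:meet} shows that $B_i$ meets $K(C,c)$, which forces $a_i\in K(C,c)$. Now \ref{p1} gives $\clo(A)=\clo(C-c)$. Consequently,
\[
A\subseteq K(C,c)\qquad\text{and}\qquad|\clo(A)\cap C|=r-1.
\]
This argument applies to every clean configuration. So the claim can fail only when the closure of the first member contains exactly $r-1$ elements of the third.

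As $2(r-1)>r$, \eqref{eq:traces} yields an index $i$ with $|\clo(B_i)\cap C|\neq r-1$. The claim therefore holds for the neighbor $(B_i,A_i,C)$, and $A_i$ has exactly one element in $K(C,c)$. But all $r-1\geq 2$ elements of $A-a_i$ lie in $K(C,c)$, a contradiction.
\end{proof}

\begin{cl}\label{cl:notone}
If $(A,B,C)$ is clean, then $|\clo(A)\cap C|\neq 1$.
\end{cl}
\begin{proof}
Suppose that $\clo(A)\cap C=\{c\}$. By Claim~\ref{cl:third}\ref{it:miss}, $A$ is disjoint from $K(C,c)$. By Claim~\ref{cl:transversal}, some $b_i$ lies outside $K(C,c)$. Then $A_i$ is disjoint from $K(C,c)$, contradicting Claim~\ref{cl:transversal} for $(B_i,A_i,C)$.
\end{proof}

Take a clean configuration. By Claim~\ref{cl:notone} applied to its neighbors, none of the $r$ disjoint subsets of $C$ in \eqref{eq:traces} is a singleton. Since $|C|=r$, one of them is empty. Passing to the corresponding neighbor and renaming, we obtain a clean configuration $(A,B,C)$ with $\clo(A)\cap C=\emptyset$.

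Now $(A,C,B)$ is clean as well. Applying Claim~\ref{cl:transversal} to it, we see that $C$ has exactly one element in $K(B,b_1)$. So the neighbor $(B_1,A_1,C)$ of $(A,B,C)$ satisfies $|\clo(B_1)\cap C|=1$. This contradicts Claim~\ref{cl:notone}, and the theorem is proved.
\end{proof}

\begin{cor}\label{cor:ab}
Both parts of Conjecture~\ref{conj:ab} hold if one of the two matroids is paving.
\end{cor}
\begin{proof}
For $k\geq 3$, use Theorem~\ref{thm:paving}. If one covering number is at most $1$, then that matroid is free and $\beta(M\cap N)=k$. The remaining case $\beta(M)=\beta(N)=2$ follows from Theorem~\ref{thm:one}.
\end{proof}

The theorem also solves the packing problem, in which the ground set need not be covered.

\begin{cor}\label{cor:minmax}
Let $M$ be a paving matroid and $N$ an arbitrary matroid on $S$, and let $k\geq 3$. The largest size of a union of $k$ common independent sets is
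\[
\min\bigl\{k\,r_M(X)+k\,r_N(Y)+|S-(X\cup Y)|:\ X,Y\subseteq S,\ X\cap Y=\emptyset\bigr\},
\]
and it can be computed in polynomial time from independence oracles. If both matroids have rank $r$, then they have $k$ disjoint common bases if and only if this minimum is $kr$.
\end{cor}
\begin{proof}
Restrictions of paving matroids are paving. By Theorem~\ref{thm:paving}, a set is therefore a union of $k$ common independent sets exactly when it is independent in the $k$-fold unions of both $M$ and $N$. The $k$-fold union of $M$ has rank function $Z\mapsto\min_{X\subseteq Z}\{k\,r_M(X)+|Z-X|\}$. The statements now follow from the matroid intersection theorem and the algorithms for matroid union and intersection, see~\cite[Chapters 41 and 42]{schrijver}.
\end{proof}

The assumption $k\geq 3$ is needed both for the formula and for the algorithm, as a standard adversary argument shows (compare~\cite{bs-complexity}). Let $r\geq 3$ be odd, and let $N$ be the partition matroid with classes $\{v_i,w_i\}$ for $1\leq i\leq r$. Let $\cH$ consist of the $2^{r-1}$ bases of $N$ that contain an even number of the $v_i$. Two members of $\cH$ share at most $r-2$ elements. So every $\cH'\subseteq\cH$, with all bounds equal to $r-1$, defines a paving matroid $M$, which is $2$-coverable by \eqref{eq:cover}. Each partition into two bases of $N$ has exactly one part in $\cH$. Hence two disjoint common bases exist if and only if $\cH'\neq\cH$, and on the input $\cH'=\cH$ a deterministic algorithm must query every member of $\cH$.

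\section{Covering with two split matroids}
\label{sec:two}

A split matroid may have many uniform components, so Theorem~\ref{thm:one} does not apply to every pair of split matroids. For such pairs we remove one common independent set at a time, as in~\cite{kz,ty}. The set is found by rounding the vector with all entries $1/k$. We move towards an integer point until a hyperedge bound becomes tight. From then on, Lemma~\ref{lem:tight} lets us replace all the hyperedge bounds of that matroid by a single equation. Refining a matroid along a tight set is also the basic step of the rounding method in~\cite{losz}.

\begin{lem}\label{lem:peel}
Let $M$ and $N$ be $k$-coverable split matroids on $S\neq\emptyset$, where $k\geq 3$. Then there is a common independent set $X$ such that $S-X$ is $(k-1)$-coverable in both matroids.
\end{lem}
\begin{proof}
Write $M$ as the direct sum of an elementary split matroid $M_0$ on a non-empty set $S_0$ and some uniform matroids. Replace $M_0$ by its $k$-padding, and add the new elements to $N$ as coloops, regarded as uniform summands. Do the same with the roles of $M$ and $N$ exchanged. A suitable set for the new pair restricts to one for the old pair, so we work with the new pair.

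We give the definitions and claims for $M$; they apply to $N$ in the same way. Let $r$ be the rank of $M_0$, so that $|S_0|=kr$. The \textbf{slack} of a hyperedge $H$ of $M_0$ is $s_H\coloneqq kr_H-|H|\geq 0$. Call $X\subseteq S$ \textbf{admissible} for $M$ if $X$ is independent and $S-X$ is $(k-1)$-coverable in $M$. Since $|H-X|=(k-1)r_H-s_H-e_H(X)$, the condition $|H-X|\leq(k-1)r_H$ is equivalent to $e_H(X)\geq-s_H$. Call $H$ \textbf{dangerous} if some basis $F$ of $M_0$ has $e_H(F)<-s_H$. By \eqref{eq:cover}, $X$ is admissible whenever the following hold:
\begin{enumerate}[label={(A\arabic*)}]\itemsep0em
\item $\lfloor|U|/k\rfloor\leq|X\cap U|\leq\lceil|U|/k\rceil$ for the ground set $U$ of each uniform summand;\label{a1}
\item $X\cap S_0$ is a basis of $M_0$;\label{a2}
\item $|X\cap H|\geq r_H-s_H$ for each dangerous hyperedge $H$.\label{a3}
\end{enumerate}
For \ref{a1}, note that the summand has rank at least $\lceil|U|/k\rceil$, and that $|U|-\lfloor|U|/k\rfloor\leq(k-1)\lceil|U|/k\rceil$. Below, $r_i$ and $s_i$ denote the bound and the slack of a hyperedge $H_i$.

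\begin{cl}\label{cl:danger}
At most two hyperedges are dangerous. If $H_1$ and $H_2$ are distinct dangerous hyperedges, then $s_1,s_2>|H_1\cap H_2|$.
\end{cl}
\begin{proof}
A dangerous hyperedge $H$ has $s_H<r_H$, that is, $|H|>(k-1)r_H$. Suppose that $H_1,H_2,H_3$ are dangerous, and let $R\coloneqq r_1+r_2+r_3$. By \eqref{eq:h} we have $R\geq r$ and
\[
kr\geq\sum_i|H_i|-\sum_{i<j}|H_i\cap H_j|>(k-1)R-(2R-3r)=(k-3)R+3r\geq kr,
\]
a contradiction.

For the second statement, let $\gamma\coloneqq r_1+r_2-r\geq|H_1\cap H_2|$ and $z\coloneqq|S_0-(H_1\cup H_2)|$. Then
\[
s_1+s_2=k\gamma+z-|H_1\cap H_2|\geq 2\gamma+z.
\]
By Lemma~\ref{lem:tight}, every basis $F$ of $M_0$ satisfies $e_{H_2}(F)\geq e_{H_1}(F)+e_{H_2}(F)\geq-\gamma-z$. As $H_2$ is dangerous, $s_2<\gamma+z$, and hence $s_1>\gamma$. By symmetry, $s_2>\gamma$.
\end{proof}

Name the dangerous hyperedges $H_1$ and $H_2$, as far as they exist, so that $s_1\leq s_2$. Put $D_1\coloneqq H_1$ and $D_2\coloneqq H_2-H_1$. Then
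\begin{equation}\label{eq:floor}
\lfloor|D_i|/k\rfloor\geq r_i-s_i,\quad\text{with strict inequality if $s_i\geq 2$.}
\end{equation}
Indeed, if $s_i=0$, then $i=1$ by Claim~\ref{cl:danger}, and $|D_1|=kr_1$. Otherwise the claim gives $|D_i|\geq kr_i-(2s_i-1)$. Here $2s_i-1\leq ks_i$, and $2s_i-1\leq k(s_i-1)$ if $s_i\geq 2$.

Let $u\in\mathbb{R}^S$ have all entries $1/k$. Let $\cL$ be the laminar family formed by $S_0$, the sets $D_i$, and the ground sets of the uniform summands, and put $P_M\coloneqq Q(\cL,u)$. Call $M$ \textbf{rigid} if $H_1$ exists and $s_1\leq 1$. Define $p_M(x)\coloneqq r_1-x(H_1)$ if $M$ is rigid, and $p_M(x)\coloneqq 0$ otherwise. Then $p_M(u)\leq 1/k\leq 1/3$. Moreover, $p_M$ is non-negative on $P_M$, since in the rigid case $\lceil|H_1|/k\rceil\leq r_1$.

\begin{cl}\label{cl:polytope}
\mbox{}
\begin{enumerate}[label={(\alph*)}]\itemsep0em
\item An integer point of $P_M$ that violates no hyperedge is admissible.\label{it:free}
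\item If $M$ is rigid, then an integer point $X$ of $P_M$ with $p_M(X)=0$ is admissible.\label{it:rigid}
\item Let $M$ be non-rigid, and let $x\in P_M$ satisfy $x(H)=r_H$ for some hyperedge $H$. Then there is a laminar family $\cL'$ such that all integer points of $Q(\cL',x)$ are admissible.\label{it:anchor}
\end{enumerate}
\end{cl}
\begin{proof}
An integer point $X$ of $P_M$ satisfies \ref{a1} and $|X\cap S_0|=r$, and it satisfies \ref{a3} by \eqref{eq:floor}. This proves \ref{it:free}. In \ref{it:rigid}, the set $X\cap S_0$ is $H_1$-tight, so \ref{a2} holds by Lemma~\ref{lem:tight}.

For \ref{it:anchor}, let $\cL'$ consist of $S_0$, $H$, the sets $D_i\cap H$ and $D_i-H$, and the ground sets of the uniform summands. This family is laminar because the $D_i$ are disjoint. Let $X$ be an integer point of $Q(\cL',x)$. As $x\in P_M$, we have \ref{a1} and $|X\cap S_0|=r$. The set $X\cap S_0$ is $H$-tight, which gives \ref{a2}. Finally, each $s_i$ is at least $2$, so \eqref{eq:floor} yields
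\[
|X\cap H_i|\geq\lfloor x(D_i\cap H)\rfloor+\lfloor x(D_i-H)\rfloor\geq\lfloor x(D_i)\rfloor-1\geq\lfloor|D_i|/k\rfloor-1\geq r_i-s_i.
\]
Thus \ref{a3} holds as well.
\end{proof}

We can now round $u$. Put $p\coloneqq p_M+p_N$. We maintain a point $x$ and a current polytope for each matroid, starting with $u$, $P_M$ and $P_N$. A matroid is \textbf{open} if it is non-rigid and its polytope has not been replaced yet. The polytope of a rigid matroid is never replaced. We keep three properties, all true at the start: $x$ lies in both current polytopes, $p(x)<1$, and $x(H)\leq r_H$ for every hyperedge $H$ of an open matroid.

By Proposition~\ref{prop:tu}, the two current polytopes have a common integer point $X$ with $p(X)\leq p(x)<1$. Both $p_M(X)$ and $p_N(X)$ are non-negative integers, so both are zero. If $X$ violates no hyperedge of an open matroid, we stop.

Otherwise, move $x$ along the segment towards $X$ as far as the hyperedge inequalities of the open matroids allow. The three properties persist by convexity, and now $x(H)=r_H$ for a hyperedge $H$ of some open matroid. Replace the polytope of that matroid by the polytope $Q(\cL',x)$ of Claim~\ref{cl:polytope}\ref{it:anchor}, which contains $x$, and repeat.

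Each replacement reduces the number of open matroids, so we stop after at most two replacements. The final set $X$ is admissible for each matroid by part \ref{it:free}, \ref{it:rigid} or \ref{it:anchor} of Claim~\ref{cl:polytope}, according to whether the matroid is open, rigid or neither.
\end{proof}

\begin{thm}\label{thm:two}
If $M$ and $N$ are $k$-coverable split matroids on the same ground set, then $\beta(M\cap N)\leq k+1$.
\end{thm}
\begin{proof}
We use induction on $k$. The statement is trivial if $k=1$ or $S=\emptyset$, and the case $k=2$ is Proposition~\ref{prop:abz}. For $k\geq 3$, take the set $X$ from Lemma~\ref{lem:peel}. The restrictions of $M$ and $N$ to $S-X$ are $(k-1)$-coverable, and they are split by Proposition~\ref{prop:split}. So $k$ common independent sets cover $S-X$, and together with $X$ they cover $S$.
\end{proof}

\section{Conclusion}

We proved the Aharoni--Berger conjecture for every pair of matroids with a paving member, and showed that for such pairs the extra set can be needed only when both covering numbers are two. We also proved the bound $k+1$ when one matroid is elementary split, and when both are split. Each proof certifies independence by making a single hyperedge tight.

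It remains open whether Theorem~\ref{thm:paving} holds for every elementary split matroid $M$. A positive answer would give part~\ref{it:neq} of Conjecture~\ref{conj:ab} for this class. Our proof uses that a dependent part in a paving matroid is repaired by one symmetric exchange. The exchanges of Proposition~\ref{prop:alrv} can be long, and they give much less information about the other part.

\end{document}
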